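\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\Irr{{\rm Irr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sz{\mathrm{Sz}}

\begin{document}

\title{On diameter three subgroups \\ of quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer showed that all but three
finite quasisimple groups have a subgroup whose Frobenius graph has
diameter~$3$. We give a short proof which needs neither the classification
of finite simple groups nor a computer.
\end{abstract}

\section{Introduction}\label{sect:intro}

Given a finite group $G$ and a subgroup $H$, join $\chi \in \Irr(G)$ to
$\varphi \in \Irr(H)$ if $\varphi$ occurs in the restriction $\chi_H$.
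The resulting bipartite graph is the \emph{Frobenius graph} $\Gamma(G,H)$.
Following~\cite{BHHK}, we say that $H$ is a \emph{diameter three subgroup}
if this graph has diameter $3$, and that a proper subgroup $H$ is
\emph{rich} if it fixes a nonzero vector in every irreducible
$\mathbb{C}G$-module.

By~\cite[Theorem~5.1]{BHHK}, the only quasisimple groups without a diameter
three subgroup are $\SL(2,5)$, $\SL(2,9)$ and $6.A_6$.
The proof given there runs through the finite simple groups and their Schur
multipliers. It treats the sporadic groups and the exceptional covers by
computer, the groups $\SL(2,q)$ by their character tables, and the other
families by finding suitable subgroups.
The study of rich subgroups is continued in~\cite{BHKS},
but we know of no other proof of this theorem.

Our proof treats all groups at once.
A noncentral involution always generates a rich subgroup.
If there is no such involution then we try a noncentral element $x$ of
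order $3$. It can fail only if $x^2+x+1=0$ holds in some representation,
and this equation forces $G/Z(G)$ to be an alternating group.

If $3$ divides $|G/Z(G)|$ then the argument uses only textbook results.
The remaining case is settled in a few lines by the theorem of Thompson and
Glauberman on simple groups of order prime to $3$.
This is the only deep result that we quote,
and it does not depend on the classification.

Section~\ref{sect:struct} deals with subgroups of prime order and with
involutions, Section~\ref{sect:three} with elements of order $3$, and
Section~\ref{sect:quasisimple} contains the theorem and its proof.
All groups are finite, and all representations are complex.

\section{Structural Properties}\label{sect:struct}

The first lemma is known from~\cite[Section~2]{BHHK};
we repeat the short argument.

\begin{lem}\label{lem:rich}
Every diameter three subgroup of a group $G$ contains a subgroup of prime
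order which is rich in $G$.
Conversely, a rich subgroup of prime order is not normal in $G$,
and it is a diameter three subgroup.
\end{lem}

\begin{proof}
Let $\Gamma(G,H)$ have diameter $3$.
Then $H \neq 1$, because $\Gamma(G,1)$ is a star.
Every $\chi \neq 1_G$ in $\Irr(G)$ has even distance, hence distance $2$,
from $1_G$, whose only neighbour is $1_H$.
Thus $H$ is rich, and so are its subgroups.

Now let $H$ be rich and of prime order.
If $H$ were normal then it would act trivially on every irreducible module,
which is absurd. So $H \cap H^g = 1$ for some $g \in G$.
By Mackey's formula, $(\varphi^G)_H$ contains the regular character of $H$,
for each $\varphi \in \Irr(H)$.
Hence any two vertices in $\Irr(H)$ have a common neighbour.
Any two vertices in $\Irr(G)$ have the common neighbour $1_H$.
Thus the diameter is at most $3$, and this value is attained by $1_G$ and
any $\varphi \neq 1_H$.
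\end{proof}

Let $G$ be quasisimple. In a nontrivial irreducible representation of $G$,
the elements acting as scalars form a proper normal subgroup containing
$Z(G)$, so they are exactly the elements of $Z(G)$.
This gives the next lemma, which appears for simple groups
in~\cite[Example~3.4]{BHHK}.

\begin{lem}\label{lem:involution}
A noncentral involution in a quasisimple group generates a rich subgroup.
\end{lem}

\begin{proof}
On an irreducible module without nonzero fixed vectors,
the involution would act as the scalar $-1$.
\end{proof}

Groups without noncentral involutions were studied by Griess~\cite{Griess}.
We need only two commutator calculations.

\begin{lem}\label{lem:central}
Suppose that all involutions of a group $G$ lie in $Z := Z(G)$.
\begin{itemize}
\item[(i)]
  $G/Z$ has no subgroup isomorphic to the quaternion group $Q_8$.
\item[(ii)]
  $G/Z$ has no elementary abelian subgroup of order $8$
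  whose involutions are all conjugate in $G/Z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $\langle aZ, bZ \rangle \cong Q_8$.
Then $a^2Z = b^2Z = [a,b]Z \neq Z$.
Hence $[a,b]$ commutes with $a$, and $a^2$ commutes with $b$.
So $[a,b]^2 = [a^2,b] = 1$, and $[a,b]$ is a noncentral involution.

(ii) Suppose that $E/Z$ is such a subgroup.
We calculate in $Z$ modulo its subgroup of squares.
The elements $a^2$ with $a \in E \setminus Z$ are all congruent to one
element $z \in Z$. We have $z \not\equiv 1$, since $a^2 = u^2$ with
$u \in Z$ would make $au^{-1}$ a noncentral involution.
If $a, b, ab \in E \setminus Z$ then $(ab)^2 = a^2b^2[b,a]$ yields
$[b,a] \equiv z$. For generators $a,b,d$ of $E$ modulo $Z$,
we get the contradiction
$z \equiv [bd,a] = [b,a][d,a] \equiv z^2 \equiv 1$.
\end{proof}

\section{Elements of order three}\label{sect:three}

This section is devoted to the following result.

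\begin{prop}\label{prop:three}
Let $G$ be a quasisimple group such that $S := G/Z(G)$ has no subgroup
isomorphic to $Q_8$.
Let $g \in G \setminus Z(G)$ be of order $3$, with image $\bar g$ in $S$,
and suppose that $\langle g \rangle$ is not rich in $G$.
\begin{itemize}
\item[(i)]
  Two noncommuting conjugates of $\bar g$ generate a group isomorphic to
  $A_4$ or $A_5$.
\item[(ii)]
  For some $n \geq 5$, there is an isomorphism $S \to A_n$ which maps
  $\bar g$ to a $3$-cycle.
\end{itemize}
\end{prop}

The reduction to dimension $2$ in Lemma~\ref{lem:pairs} is classical.
For elements of order $3$ in groups acting freely, the same circle of ideas
is used by Zhurtov~\cite{Zhurtov} and by Mazurov and Churkin~\cite{MC};
for general linear groups with quadratic elements, see Wales~\cite{Wales}.
Property~(i) alone is known to characterize the alternating groups among the
nonabelian simple groups, see Mazurov~\cite{MazurovI} and the earlier work of
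Stellmacher~\cite{Stellmacher}, and our graph below is a variant of the one
in~\cite{MazurovII}.
We do not rely on these results, since the representation provides a
shortcut (Lemma~\ref{lem:triples}).

Choose an irreducible representation $\rho\colon G \to \GL(V)$ such that $1$
is not an eigenvalue of $\rho(g)$.
Then $S$ is $\rho(G)$ modulo scalars.
Let $D$ be the set of conjugates of $\rho(g)$ and $\rho(g)^{-1}$ in
$\rho(G)$, and set $\omega = e^{2\pi i/3}$ and $\tau = (1+\sqrt5)/2$.
Each $x \in D$ has exactly the eigenvalues $\omega$ and $\omega^2$,
so that $x^2+x+1 = 0$.
Since $\omega x$ and $\omega^2 x$ have the eigenvalue $1$,
the set $D$ maps injectively into $S$.

For $x,y \in D$, we consider the endomorphism
\begin{equation}\label{eq:c}
   c(x,y) := xy + (xy)^{-1} = xy + yx + x + y + 1
\end{equation}
of $V$. It commutes with $x$, as
$x\,c(x,y) - c(x,y)\,x = (x^2+x)y - y(x^2+x) = 0$,
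and by symmetry it commutes with $y$.
From $y + y^{-1} = -1$ we obtain
\begin{equation}\label{eq:inverse}
   c(x,y) + c(x,y^{-1}) = 1.
\end{equation}

\begin{lem}\label{lem:pairs}
Let $x,y \in D$ and $c := c(x,y)$, and let $U$ be the image of
$\langle x,y \rangle$ in $S$. Then one of the following holds.
\begin{itemize}
\item[(a)]
  The eigenvalues of $c$ lie in $\{2,-1\}$, and $x$ commutes with $y$.
\item[(b)]
  We have $c = 0$ or $c = 1$, and $U \cong A_4$.
\item[(c)]
  The eigenvalues of $c$ lie in $\{\tau, 1-\tau\}$, and $U \cong A_5$.
\end{itemize}
Moreover, the image of $xy$ in $S$ is an involution if and only if $c = 0$.
\end{lem}

\begin{proof}
Decompose $V$ into irreducible modules for $K := \langle x,y \rangle$.
On each summand $W$, the endomorphism $c$ acts as a scalar $\gamma$.
If $\dim W = 1$ then $xy$ acts as a cube root of unity,
and $\gamma \in \{2,-1\}$.

Let $\dim W > 1$. Then $x$ is not scalar on $W$,
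so $xv = \omega v$ for some nonzero $v \in W$.
By~(\ref{eq:c}), the span of $v$ and $yv$ is $K$-invariant.
Thus these vectors form a basis of $W$, in which $x$ and $y$ have the matrices
\begin{equation}\label{eq:matrices}
   \begin{pmatrix} \omega & \gamma+\omega^2 \\ 0 & \omega^2 \end{pmatrix}
   \quad\text{and}\quad
   \begin{pmatrix} 0 & -1 \\ 1 & -1 \end{pmatrix}.
\end{equation}
They generate a finite nonabelian subgroup $K_W$ of $\SL(2,\mathbb{C})$
without subgroups of index $2$.
By the classical list of finite subgroups of $\SL(2,\mathbb{C})$,
it is isomorphic to $\SL(2,3)$ or $\SL(2,5)$, and the traces of its
nonidentity elements lie in $\{-2, 0, \pm1, \pm\tau, \pm(1-\tau)\}$.
Both $\gamma$ and $1-\gamma$ are such traces, namely those of $xy$ and
$xy^{-1}$. Hence $\gamma \in \{0, 1, \tau, 1-\tau\}$,
and $xy$ has order $4$, $6$, $10$, $10$ on $W$, respectively.
In the last two cases, $K_W \cong \SL(2,5)$.
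If $\gamma = 0$ then $K_W \cong \SL(2,3)$,
since the relations $x^3 = y^3 = (xy)^2 = 1$ of $A_4$ hold on $W$ modulo
$\pm1$.

In order to compare different summands, we use the hypothesis on $S$:
\emph{the involution of any subgroup $Q_8$ of $\rho(G)$ is the scalar $-1$.}

Suppose that $\gamma = 0$ occurs. Set $a = (xy)^{15}$ and $b = a^x$.
On the summands with $\gamma = 0$, the elements $a$ and $b$ generate the
quaternion subgroup of $\SL(2,3)$.
On every other summand we have $a = b = \pm1$.
Thus $a^4 = 1$, $a^2 = b^2$ and $a^b = a^{-1}$ hold on $V$,
and $\langle a,b \rangle \cong Q_8$.
So $a^2 = -1$, which means that there are no other summands.
Hence $c = 0$. Now $xy$ is not scalar and $(xy)^2 = -1$, so $U \cong A_4$.
If $\gamma = 1$ occurs then the same argument for $x$ and $y^{-1}$ gives
$c = 1$ and $U \cong A_4$, by~(\ref{eq:inverse}).

Suppose that neither $0$ nor $1$ occurs.
If all summands have dimension $1$ then (a) holds, so assume otherwise.
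All summands of dimension $2$ have the same kernel,
since the matrices~(\ref{eq:matrices}) for $\tau$ and for $1-\tau$ are
Galois conjugate over $\mathbb{Q}(\omega)$.
As $K'$ acts trivially on the summands of dimension $1$,
we get $K' \cong \SL(2,5)$.
This group contains $Q_8$, so $-1 \in K'$,
and there are no summands of dimension $1$.
Thus $K \cong \SL(2,5)$, and (c) holds.

Finally, if $c \neq 0$ then $(xy)^{15}$ is scalar in each of the cases,
so that the image of $xy$ has odd order.
\end{proof}

We call $x,y \in D$ \emph{adjacent} if $c(x,y) = 0$.
This defines a graph on $D$ which is invariant under conjugation.

\begin{lem}\label{lem:triples}
If $y$ and $w$ are adjacent to $x$ then some conjugate of $y$ under
$\langle x \rangle$ is equal or adjacent to $w$.
\end{lem}

\begin{proof}
For $k = 0,1,2$, set $y_k = x^{-k}yx^k$ and $c_k = c(y_k,w)$.
Expanding by~(\ref{eq:c}), we see that the sum of the expressions
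$r\,c(s,t) - c(s,t)\,r$ over the three cyclic permutations $(r,s,t)$ of
$(x,y_k,w)$ is zero.
Since $c(x,y_k) = c(w,x) = 0$, it follows that $c_k$ commutes with $x$.
So $c_k$ commutes with $\langle x,y_k,w \rangle = \langle x,y,w \rangle$,
and $c_0, c_1, c_2$ commute with each other.

The equation $c(x,y) = 0$ can be written as $yx = x^{-1}(y+1)$
and as $xy = (y+1)x^{-1}$.
Thus $y_1 = xy + x$ and $y_2 = yx + x$, whence $y_0+y_1+y_2 = x-1$ and
\[
   c_0+c_1+c_2 = (x-1)w + w(x-1) + (x-1) + 3w + 3 = c(x,w) + 1 = 1.
\]
On a common eigenvector, the $c_k$ have eigenvalues in
$\{-1,0,1,2,\tau,1-\tau\}$ with sum $1$.
So either one of these eigenvalues is $0$, or they are $1,1,-1$ in some order.
In the first case, Lemma~\ref{lem:pairs} gives $c_k = 0$ for some $k$.
In the second case, it shows that two of the $c_k$ are equal to $1$.
For the remaining index $k$ we then have $c_k = -1$, that is,
$c(y_k,w^{-1}) = 2$.
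Since $y_kw^{-1}$ has finite order, this implies $y_k = w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Part~(i) is contained in Lemma~\ref{lem:pairs}.
For part~(ii), we regard $D$ as a subset of $S$.
Then $D$ generates $S$, and two of its elements are adjacent if and only if
their product is an involution.
We use Carmichael's presentation (cf.~\cite[Section~6.3]{CM})
\[
   A_{m+2} = \langle x_1, \ldots, x_m \mid
                     x_i^3 = (x_ix_j)^2 = 1 \text{ for } i \neq j \rangle,
   \qquad x_i = (1,2,i+2).
\]
No proper quotient of $A_{m+2}$ has even order.
Hence every clique with $m \geq 2$ vertices generates a copy of $A_{m+2}$,
with the vertices corresponding to these $3$-cycles.

If $x,y \in D$ do not commute in $S$ then $\langle x,y \rangle$ is
isomorphic to $A_4$ or $A_5$, and all its elements of order $3$ lie in $D$,
by Sylow's theorem. Writing $x = (1,2,3)$, we see that
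\begin{equation}\label{eq:generate}
   \text{$\langle x,y \rangle$ is generated by $x$ and some neighbours of $x$.}
\end{equation}
In particular, the graph has an edge.
Choose a maximal clique $\{x_1, \ldots, x_m\}$ with $m \geq 2$,
and let $A \cong A_{m+2}$ be the group which it generates.

We claim that $A$ contains all neighbours of $x_1, \ldots, x_m$.
Suppose that $y \notin A$ is adjacent to $x_1$, say.
By Lemma~\ref{lem:triples}, we may replace $y$ by a conjugate under
$\langle x_1 \rangle$ which is also adjacent to $x_2$.
By maximality, there is $i \geq 3$ such that $y$ is not adjacent to $x_i$.
Let $j \in \{1,2\}$. Again by Lemma~\ref{lem:triples},
$y$ is adjacent to a conjugate $u \neq x_i$ of $x_i$ under
$\langle x_j \rangle$.
The clique $\{x_j, y, u\}$ generates a copy of $A_5$ in which
\[
   x_j = (1,2,3), \quad y = (1,2,4), \quad u = (1,2,5), \quad
   x_i \in \{ (2,3,5), (3,1,5) \}.
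\]
This copy is already generated by $y$ and $x_i$.
Thus $\langle y,x_i \rangle$ has order $60$ and contains both $x_1$ and $x_2$.
But $\langle x_1,x_2,x_i \rangle$ has order $60$ as well.
So $y \in \langle x_1,x_2,x_i \rangle \leq A$,
and this contradiction proves the claim.

By the claim and~(\ref{eq:generate}), every element of $D \setminus A$
commutes with $x_1, \ldots, x_m$.
Hence $A$ is normal in $\langle D \rangle = S$, and $A = S$.
As $\bar g$ is conjugate to $x_1$ or $x_1^{-1}$, it is a $3$-cycle.
\end{proof}

\section{Quasisimple groups}\label{sect:quasisimple}

We can now prove~\cite[Theorem~5.1]{BHHK},
together with a statement about the order of the subgroup.

\begin{thm}\label{thm:main}
The groups $\SL(2,5) \cong 2.A_5$, $\SL(2,9) \cong 2.A_6$ and $6.A_6$
have no diameter three subgroup.
Every other quasisimple group has a diameter three subgroup of order $2$
or $3$.
\end{thm}

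Two known theorems will provide a noncentral element of order $3$.

\begin{itemize}
\item
  (It\^o, cf.~\cite[Satz~IV.5.5]{HuppertI}.)
  If $p$ is an odd prime and all elements of order $p$ in a group are central
  then the group has a normal $p$-complement.
\item
  (Thompson, Glauberman, cf.~\cite{Glauberman,TW}.)
  A nonabelian simple group of order prime to $3$ is a Suzuki group $\Sz(q)$,
  with $q = 2^{2k+1} \geq 8$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be quasisimple without diameter three subgroups of order $2$ or $3$,
and set $Z = Z(G)$ and $S = G/Z$.
By Lemma~\ref{lem:rich}, no subgroup of order $2$ or $3$ is rich.
By Lemma~\ref{lem:involution}, all involutions of $G$ are central,
so that Lemma~\ref{lem:central} applies.

The centre of a Sylow $2$-subgroup of $\Sz(q)$ is elementary abelian of
order $q$, and its involutions are conjugate in $\Sz(q)$
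(cf.~\cite[Section~XI.3]{HBIII}).
So $S$ is not a Suzuki group, by Lemma~\ref{lem:central}~(ii),
and hence $3$ divides $|S|$.
Being perfect, $G$ has no normal $3$-complement.
Thus it contains a noncentral element $g$ of order $3$.
By Lemma~\ref{lem:central}~(i) and Proposition~\ref{prop:three}~(ii),
we may assume that $S = A_n$ and that $g$ maps to a $3$-cycle.

Suppose that $n \geq 7$.
Choose conjugates $a$ and $b$ of $g$ which map to $(1,2,4)$ and $(3,6,5)$.
Then $[b,a] \in Z$, so $(ab)^3 = a^3b^3[b,a]^3 = [b^3,a] = 1$.
Hence Proposition~\ref{prop:three}~(i) applies to $ab$.
However, the image of $ab$ acts on $\{1, \ldots, 7\}$ as multiplication by $2$
modulo $7$. Together with its conjugate under $(1,2,\ldots,7)$,
it generates a nonabelian group of order $21$, a contradiction.

Thus $n \in \{5,6\}$. Moreover, $|Z|$ is even, since $G$ has involutions.
The Schur multipliers of $A_5$ and $A_6$ are cyclic of the orders $2$ and $6$
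(cf.~\cite{CCN85}), so $G$ is one of $2.A_5$, $2.A_6$, $6.A_6$.

It remains to check that these three groups are exceptions.
By Lemma~\ref{lem:rich}, it is enough to show that no noncentral subgroup $H$
of prime order is rich.
In the embedding of $\SL(2,5)$ into $\SL(2,\mathbb{C})$,
no nonidentity element has the eigenvalue $1$.
In $\SL(2,9)$, we have $|H| \in \{3,5\}$.
This group has two irreducible characters of degree $4$.
Both take the value $-1$ on the elements of order $5$, and on each element of
order $3$, one of them takes the value $-2$ (cf.~\cite[\S~38]{Dornhoff}).
Since $4 + 4 \cdot (-1) = 0 = 4 + 2 \cdot (-2)$,
the restriction of one of them to $H$ does not contain $1_H$.
Finally, if $H < 6.A_6$ then $H$ maps onto a noncentral subgroup of prime
order in the quotient $2.A_6$, and we inflate the same two characters.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHHK}
T.~Breuer, L.~H\'ethelyi, E.~Horv\'ath, and B.~K\"ulshammer.
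\newblock On Frobenius graphs of diameter $3$ for finite groups.
\newblock arXiv:2407.08040, 2024.

\bibitem{BHKS}
T.~Breuer, L.~H\'ethelyi, B.~K\"ulshammer, and M.~Sz\H{o}ke.
\newblock On the total character of a finite group.
\newblock arXiv:2607.02048, 2026.

\bibitem{CCN85}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
\newblock {\em Atlas of finite groups}.
\newblock Oxford University Press, Eynsham, 1985.

\bibitem{CM}
H.~S.~M. Coxeter and W.~O.~J. Moser.
\newblock {\em Generators and relations for discrete groups}.
\newblock Springer-Verlag, Berlin-New York, fourth edition, 1980.

\bibitem{Dornhoff}
L.~Dornhoff.
\newblock {\em Group representation theory. Part A}.
\newblock Marcel Dekker, New York, 1971.

\bibitem{Glauberman}
G.~Glauberman.
\newblock {\em Factorizations in local subgroups of finite groups},
  volume~33 of {\em CBMS Regional Conference Series in Mathematics}.
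\newblock American Mathematical Society, Providence, RI, 1977.

\bibitem{Griess}
R.~L. Griess, Jr.
\newblock Finite groups whose involutions lie in the center.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 29:241--247, 1978.

\bibitem{HuppertI}
B.~Huppert.
\newblock {\em Endliche Gruppen. I}.
\newblock Springer-Verlag, Berlin-New York, 1967.

\bibitem{HBIII}
B.~Huppert and N.~Blackburn.
\newblock {\em Finite groups. III}.
\newblock Springer-Verlag, Berlin-New York, 1982.

\bibitem{MazurovI}
V.~D. Mazurov.
\newblock A characterization of alternating groups.
\newblock {\em Algebra and Logic}, 44(1):31--39, 2005.

\bibitem{MazurovII}
V.~D. Mazurov.
\newblock A characterization of alternating groups. II.
\newblock {\em Algebra Logika}, 45(2):203--214, 2006.

\bibitem{MC}
V.~D. Mazurov and V.~A. Churkin.
\newblock On a group that acts freely on an abelian group.
\newblock {\em Siberian Math. J.}, 42(4):748--750, 2001.

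\bibitem{Stellmacher}
B.~Stellmacher.
\newblock Einfache Gruppen, die von einer Konjugiertenklasse von Elementen
  der Ordnung drei erzeugt werden.
\newblock {\em J. Algebra}, 30:320--354, 1974.

\bibitem{TW}
I.~Toborg and R.~Waldecker.
\newblock Finite simple $3'$-groups are cyclic or Suzuki groups.
\newblock {\em Arch. Math. (Basel)}, 102:301--312, 2014.

\bibitem{Wales}
D.~B. Wales.
\newblock Quasiprimitive linear groups with quadratic elements.
\newblock {\em J. Algebra}, 245:584--606, 2001.

\bibitem{Zhurtov}
A.~Kh. Zhurtov.
\newblock On quadratic automorphisms of abelian groups.
\newblock {\em Algebra Logika}, 39(3):320--328, 2000.

\end{thebibliography}

\end{document}
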